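# Exact quantization of the non-linear Hall response of a finite atomic spin in four and six dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Hall systems in more than three dimensions can be built by encoding extra dimensions in an atomic spin. These dimensions are short, open and inhomogeneous, and their non-linear response has been regarded as quantized only approximately, far from the edges. We prove that it is quantized exactly. For the Raman-coupled atom used to realize the four-dimensional (4D) Hall effect, the real-space Hall conductance of the ground band equals the flux through the synthetic plane divided by $4\pi^2$. This holds for every spin $J\ge 3/2$ and every profile of non-zero couplings, and to all orders in the flux until the band touches the next one. A third pair of laser beams yields a six-dimensional system whose third-order response is also exactly quantized.

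---

A topological invariant can fix a transport coefficient regardless of microscopic details, as the first Chern number does for the Hall conductance in two dimensions [1]. Each higher even dimension has its own version of this effect. In 4D, the second Chern number $\mathcal C_2$ governs a current that is bilinear in a force and a magnetic field [2,3]. In 6D, the third Chern number $\mathcal C_3$ governs a trilinear one [4,5]. These laws are established for infinite or closed systems with a spectral gap [6]. Synthetic dimensions [7] give access to $D>3$, but an atomic spin supplies few sites, with sharp edges and position-dependent hopping.

After a first study with a charge pump [8], Bouhiron *et al.* realized a 4D Hall system with dysprosium atoms [9]. Because edge modes make its spectrum gapless, they characterized it by a local marker [10] built from products of linear responses, and found $0.97(6)$ in the central spin states. They related their direct non-linear probe, a precession rate, to the Berry curvature through a continuum approximation. Here we show that the finite system as a whole, edges included, obeys an exact quantization law, and we extend this law to 6D. The work is analytical, and we report no measurement or simulation.

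The closest earlier result is due to Cooper and Moessner [11]. They treated dressed atoms as a tight-binding model in momentum space, and showed that at weak coupling each plaquette contributes its own flux to the Berry flux. For closed lattices, the resulting Chern number is an integer and survives at stronger coupling. With open edges the Berry flux is not a multiple of $2\pi$, so a different argument is needed. Ours uses their lattice together with Laughlin's idea that a threaded flux translates the states [12,13].

We consider an atom of mass $M$ and spin $J\ge3/2$ moving in $d=2$ or $3$ spatial dimensions, with $\hbar=1$ and

$$
H=\frac{Mv^2}{2}+\sum_m U_m|m\rangle\langle m|-\sum_{a,m}\Big[t_a(m)\,e^{i\theta_a(m)-i\boldsymbol\kappa_a\cdot\mathbf r}\,|m+h_a\rangle\langle m|+\text{h.c.}\Big].\tag{1}
$$

For $d=2$, the Raman processes $a=x,z$ change the spin projection by $h_x=1$ and $h_z=-2$. The level shifts $U_m$, the phases $\theta_a(m)$ and the amplitudes $t_a(m)>0$ are arbitrary. The vectors $\boldsymbol\kappa_a$ form a positively oriented basis. Ref. [9] is the case $J=8$ and $\boldsymbol\kappa_a=2k\hat{\mathbf a}$, with amplitudes given by the matrix elements of $J_+$ and $J_-^2$.

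The levels form a cylinder with axial coordinate $m$ and cyclic coordinate $n=m \bmod 3$ [14]. The loop $m\to m+1\to m+2\to m$ winds once around it. This loop involves the wavevector $\mathbf K=2\boldsymbol\kappa_x+\boldsymbol\kappa_z$ and the phase

$$\Theta_m=\theta_x(m)+\theta_x(m+1)+\theta_z(m+2).$$

The cylinder has $2J-2$ plaquettes, of fluxes $B_m=\Theta_{m+1}-\Theta_m$, and its total flux is

$$\Phi=\sum_m B_m=\Theta_{J-2}-\Theta_{-J}.$$

In the notation of Ref. [9], $B_m=-3b_{nm}$ and $\Phi=-\int b_{nm}\,dn\,dm$.

We write the conserved momentum as $\mathbf p=p\,\hat{\boldsymbol\xi}+\mathbf q$, where $p$ is unbounded and $\mathbf q\perp\hat{\boldsymbol\xi}$ spans a Brillouin zone. We call the ground band *isolated* if its level is non-degenerate at every $\mathbf p$. No global energy gap is required. A force $\mathbf f$ then drives an anomalous current $j_a=-\sigma_{ab}f_b$ in the uniformly filled band [15], with

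$$\sigma_{ab}=\frac1{(2\pi)^d}\int_{-\infty}^{\infty}dp\int_{\rm BZ}d\mathbf q\;\Omega_{ab}(\mathbf p),$$

where $\Omega_{ab}$ is the Berry curvature.

Our main result is the following. *For all $J\ge3/2$, $U_m$ and $t_a(m)>0$, an isolated ground band satisfies*

$$\boxed{\ \sigma_{xz}=\frac{\Phi+2\pi N}{4\pi^2}\ }\tag{2}$$

*with $N$ an integer. This integer is constant under any change of the phases that keeps the band isolated. There is a threshold $\theta_0>0$, depending on the other parameters, such that the band is isolated and $N=0$ whenever all $|\theta_a(m)|<\theta_0$.*

For $N=0$, Eq. (2) reads $j_x=(f_z/4\pi^2)\int b_{nm}\,dn\,dm$. This is the 4D Hall law with $\mathcal C_2=1$, with no correction in $1/J$, in the laser intensity or in the flux. The law is also local, since

$$4\pi^2\,\frac{\partial\sigma_{xz}}{\partial B_m}=1\qquad(-J\le m\le J-3).\tag{3}$$

Unlike the marker of Ref. [9], this coefficient takes the same value on the outermost plaquettes as at the center. It does not require flat bands or a decomposition into Landau levels.

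The mechanism is as follows. As $p\to\pm\infty$, the atom is pushed into $m=\pm J$. It then feels a weak lattice produced by the outermost loop, whose position is set by the phase of that loop [16]. The integrated Berry curvature is the displacement of the Wannier center [17] between these two limits, so only the two edge phases enter. The difficulty is that the gap closes in both limits, and the proof has to control the flux on the scale of this vanishing gap.

The linear regime cannot extend indefinitely, because $H$ is periodic in each flux. This periodicity provides an integer invariant of the finite system. Consider winding one flux $B_m$ by $2\pi$ at fixed $p$. The Chern numbers of this cycle at large positive and large negative $p$ differ by exactly one. Hence the ground band must touch the next one at least once per flux period.

We give below a sufficient condition for isolation that involves only zero-flux quantities, Eq. (S3). For $J=3/2$ and $J=2$ we obtain a sharp range: Eq. (2) holds with $N=0$ whenever $\sum_m|B_m|<\pi$, for all couplings, and $\pi$ cannot be increased.

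We now turn to six dimensions. We add a Raman pair along $y$, obtained by rotating the $x$ pair about $z$, so that $d=3$ and $h_y=1$. The synthetic space acquires two cyclic directions, with wavevectors and loop phases

$$
\begin{aligned}
\mathbf K_1&=\boldsymbol\kappa_x-\boldsymbol\kappa_y,&\Theta^{(1)}_m&=\theta_x(m)-\theta_y(m),\\
\mathbf K_2&=\boldsymbol\kappa_x+\boldsymbol\kappa_y+\boldsymbol\kappa_z,&\Theta^{(2)}_m&=\theta_x(m)+\theta_y(m+1)+\theta_z(m+2).
\end{aligned}
$$

There are now two fluxes, $\Phi_i=\Theta^{(i)}_{J-2}-\Theta^{(i)}_{-J}$. We make two assumptions:

$$|\mathbf K_1\cdot\mathbf K_2|<\tfrac12\min(K_1^2,K_2^2),\qquad \Theta^{(1)}_{-J}=\Theta^{(1)}_{-J+1},\quad\Theta^{(1)}_{J-2}=\Theta^{(1)}_{J-1}.\tag{4}$$

The first holds for orthogonal beams, where $\mathbf K_1\cdot\mathbf K_2=0$, and for small tilts of them. The second says that the outermost $xy$ plaquettes carry no flux. It holds, for example, when the same phase profile is imposed on the $x$ and $y$ pairs.

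*Under (4), an isolated ground band satisfies*

$$\boxed{\ (\sigma_{yz},\sigma_{zx},\sigma_{xy})=\frac{(\Phi_2+2\pi N_2)\,\mathbf K_1-(\Phi_1+2\pi N_1)\,\mathbf K_2}{8\pi^3}\ }\tag{5}$$

*with integers $N_1,N_2$. The statements about $N$ and $\theta_0$ carry over.*

The vectors $\mathbf K_i$ are themselves magnetic fields, through planes spanned by one real and one synthetic direction, and they can be tuned by tilting the beams. The current is therefore trilinear in the force and two independent magnetic fields. Its coefficient is exactly that of the 6D Hall law [4,5] with $\mathcal C_3=1$.

These laws suggest a direct measurement. Reversing all phases $\theta_a(m)$ leaves the band energy unchanged and reverses its curvature. The part of a drift that is odd in the phases is thus purely geometric. In 4D, a force along $\mathbf K$ drives Bloch oscillations at fixed $p$, and each period produces an odd displacement $\delta\xi(p)$ along $\hat{\boldsymbol\xi}$. Equation (2) becomes the sum rule $\int\delta\xi(p)\,dp=-\Phi$.

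This force does not carry the atoms to an edge, so the displacement accumulates. The continuum parameters of Ref. [9] give an estimate of 22 nm per period in the bulk, compared with the total of 5 nm estimated there for a force along $x$.

The result has limits. It concerns non-interacting atoms in the adiabatic regime. The integrals include edge modes with small gaps, although a finite window suffices, with an explicit error bound, when the flux avoids the edges. The cyclic dimensions remain two or three sites long.

Finally, the perturbation used in Ref. [9] corresponds to $|\Phi|\simeq2.5$. We have not proved that the band remains isolated at every momentum up to that value, whereas Eq. (3) at zero flux needs no such assumption. A bound on the linear range that is uniform in $J$, and an extension to interacting gases, remain open.

---

# Supplementary materials

## Materials and Methods

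The cases $d=2$ and $d=3$ are treated together, and (4) is assumed when $d=3$. Energies are measured in a fixed unit, such as the recoil energy. The letters $c$ and $C$ denote positive constants that may depend on $J$, $M$, $\boldsymbol\kappa_a$, $t_a(m)$ and $U_m$, but not on the momentum or the phases.

**Momentum-space lattice**

We label plane waves by $u\in\mathbb Z^d$ with $0\le h\cdot u\le2J$. The state $|u\rangle$ has spin projection $m(u)=-J+h\cdot u$ and kinetic momentum $\mathbf p-\boldsymbol\kappa_u$, where $\boldsymbol\kappa_u=\sum_a u_a\boldsymbol\kappa_a$. Then

$$H(\mathbf p)=\sum_uW_u|u\rangle\langle u|-\sum_{\langle uv\rangle}t_{uv}\big(e^{i\theta_{uv}}|v\rangle\langle u|+\text{h.c.}\big),\qquad W_u=\frac{|\mathbf p-\boldsymbol\kappa_u|^2}{2M}+U_{m(u)}.\tag{S1}$$

Each link joins $u$ to $v=u+e_a$ and carries the amplitude and phase of the corresponding transition. The graph is connected and the hopping is bounded. Since $W_u\to\infty$, the spectrum is discrete, and simple levels depend analytically on $\mathbf p$ and on the phases.

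The reciprocal lattice $\mathcal K=\{\boldsymbol\kappa_w:h\cdot w=0\}$ is generated by $\mathbf K$ for $d=2$, and by $\mathbf K_1,\mathbf K_2$ for $d=3$. The unit vector $\hat{\boldsymbol\xi}\perp\mathcal K$ is defined by $\boldsymbol\kappa_a\cdot\hat{\boldsymbol\xi}=\alpha h_a$ with $\alpha>0$.

Shifting $\mathbf p$ by $\boldsymbol\kappa_w\in\mathcal K$ translates (S1) by $w$. We call a gauge *periodic* if the normalized ground state $\psi(\mathbf p)$ follows this translation. We write $\langle\cdot\rangle_{\mathbf q}$ for the Brillouin-zone average and $\boldsymbol{\mathcal A}=i\langle\psi|\nabla_{\mathbf p}\psi\rangle$ for the Berry connection. The Wannier center $\mathbf R(p)$ is the part of $\langle\boldsymbol{\mathcal A}\rangle_{\mathbf q}$ orthogonal to $\hat{\boldsymbol\xi}$.

In a smooth periodic gauge, for any unit vector $\mathbf e\perp\hat{\boldsymbol\xi}$,

$$\langle\Omega_{\xi e}\rangle_{\mathbf q}=\langle\partial_p\mathcal A_e-\partial_e\mathcal A_\xi\rangle_{\mathbf q}=\mathbf e\cdot\partial_p\mathbf R.$$

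A change of periodic gauge shifts $\mathbf R$ by a dual vector, that is, a vector whose scalar products with $\mathcal K$ lie in $2\pi\mathbb Z$.

**Gap at non-zero flux**

Let $H^0$ be (S1) with all phases set to zero. By the Perron–Frobenius theorem, its ground state $\psi^0$ is unique and strictly positive. We denote its energy by $E^0$ and its gap by $\Delta^0$, and we define

$$\rho=\max_u(\psi^0_u)^2,\qquad \eta=2\sum_{\langle uv\rangle}t_{uv}\psi^0_u\psi^0_v\,(1-\cos\theta_{uv}).$$

The ground energy $E$ and gap $\Delta$ of $H$ satisfy

$$E^0\le E\le E^0+\eta,\qquad\Delta\ge\rho\Delta^0-\eta,\qquad\Delta\,\big(1-|\langle\psi^0|\psi\rangle|^2\big)\le\eta.\tag{S2}$$

The proof combines the diamagnetic inequality with interlacing, both standard for magnetic graphs (see, e.g., [18]). For any vector $\varphi$, replacing its components by their moduli and $H$ by $H^0$ does not increase the energy. This gives $E\ge E^0$. The identity $\langle\psi^0|H|\psi^0\rangle=E^0+\eta$ then gives the upper bound on $E$ and the last inequality.

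Next, the span of the two lowest eigenvectors of $H$ contains a unit vector $\varphi$ that vanishes at the site where $\psi^0$ is largest. The squared overlap of $|\varphi|$ with $\psi^0$ is at most $1-\rho$. The second level of $H$ is therefore at least $E^0+\rho\Delta^0$, which proves (S2).

The gap is gauge invariant, and $2(1-\cos\theta)\le\theta^2$. Hence the band is isolated along the whole path $\lambda\theta$, $0\le\lambda\le1$, if at every momentum

$$\inf_\phi\sum_{\langle uv\rangle}t_{uv}\psi^0_u\psi^0_v\,(\theta_{uv}+\phi_u-\phi_v)^2<\rho\Delta^0.\tag{S3}$$

**Bound on the Berry connection**

Fix $p$, and suppose that $\Delta>0$ and $\langle\psi^0|\psi\rangle\ne0$ for all $\mathbf q$. The choice $\langle\psi^0|\psi\rangle>0$ defines a smooth periodic gauge. Assume that $\delta=\max_{\mathbf q}\|\psi-\psi^0\|\le1/2$.

Write $\partial=\partial_e$. Since $\psi^0$ and $\langle\psi^0|\psi\rangle$ are real,

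$$\mathrm{Im}\langle\psi|\partial\psi\rangle=\mathrm{Im}\langle\psi-\psi^0|\partial\psi\rangle-\mathrm{Im}\langle\partial\psi^0|\psi-\psi^0\rangle.$$

With $Q=1-|\psi\rangle\langle\psi|$, we have $\|\partial\psi\|\le|\mathcal A_e|+\|Q\partial\psi\|$. It follows that

$$|\mathcal A_e|\le2\delta\,\big(\|Q\partial\psi\|+\|\partial\psi^0\|\big).$$

Let $\chi=\sum_{l\ge1}|\langle l|\partial H|\psi\rangle|^2/(E_l-E)$, where $l$ runs over the excited states. Perturbation theory gives $\|Q\partial\psi\|^2\le\chi/\Delta$ and $\partial^2E=1/M-2\chi$. Since $E$ is periodic in $\mathbf q$, we have $\langle\chi\rangle_{\mathbf q}=1/2M$. The same relations hold for $H^0$, and the Cauchy–Schwarz inequality yields

$$|\mathbf R|\le\frac{2\delta}{\sqrt{2M}}\Big[\langle1/\Delta\rangle_{\mathbf q}^{1/2}+\langle1/\Delta^0\rangle_{\mathbf q}^{1/2}\Big].\tag{S4}$$

**Ground band at large momentum**

Define $\mathbf a_\pm\perp\hat{\boldsymbol\xi}$ by $\mathbf K_i\cdot\mathbf a_+=\Theta^{(i)}_{J-2}$ and $\mathbf K_i\cdot\mathbf a_-=\Theta^{(i)}_{-J}$, omitting the index $i$ for $d=2$. We prove that there is a momentum $p_0$, independent of the phases, with the following property. *For $\pm p\ge p_0$, the ground level is non-degenerate and has a periodic gauge, smooth in $\mathbf p$ and in the phases, in which*

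$$|\mathbf R(p)-\mathbf a_\pm|\le C|p|^{-1/2}.\tag{S5}$$

We treat $p>0$. The other edge follows by exchanging $m$ and $-m$.

*Edge gauge*

Let $G$ be the diagonal unitary with entries $\exp[i(\boldsymbol\kappa_u\cdot\mathbf a_++\phi_{m(u)})]$. The operator $G^\dagger HG$ has the form (S1), with phases

$$\theta_a(m)-\boldsymbol\kappa_a\cdot\mathbf a_+-\phi_{m+h_a}+\phi_m.$$

We choose the $\phi_m$ to cancel the two $x$ transitions among the three highest levels. The other phases among these levels then vanish, by the definition of $\mathbf a_+$ and by (4).

If $\psi$ is a periodic ground state of $G^\dagger HG$, then $e^{-i\mathbf p\cdot\mathbf a_+}G\psi$ is a periodic ground state of $H$, with connection $\boldsymbol{\mathcal A}+\mathbf a_+$. It therefore suffices to prove $|\mathbf R|\le Cp^{-1/2}$ for $G^\dagger HG$, which we now call $H$.

Let $j=J-m$ be the depth of a site, and let $\Pi_j$ project on depths at least $j$. A link changes the depth by one or two. Every link that contributes to $V=H-H^0$ therefore joins a site of depth at least 3 to a site of depth at least 1.

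*Localization*

Set $s=\alpha(p-2J\alpha)/M$, which is large, and restrict $\mathbf q$ to a fixed Brillouin zone. After subtracting a function of $p$,

$$W_u=w_u+sj+\Big(\frac{\alpha^2j^2}{2M}+U_{J-j}-U_J\Big),\qquad w_u=\frac{|\mathbf q-\boldsymbol\kappa_u^\perp|^2}{2M}.$$

Let $w_1\le w_2$ be the two smallest values of $w_u$ at depth zero. Both are bounded.

Sites of depth zero are not linked to each other, and $\Pi_1H\Pi_1\ge(s/2)\Pi_1$. Applying the Cauchy–Schwarz inequality to the remaining links gives, for both $H$ and $H^0$,

$$\langle\varphi|H|\varphi\rangle\ge\sum_{j(u)=0}\Big(w_u-\frac Cs\Big)|\varphi_u|^2+\frac s4\|\Pi_1\varphi\|^2.\tag{S6}$$

A single-site trial state gives $E,E^0\le w_1$. By the min–max principle,

$$\Delta,\ \Delta^0\ge w_2-w_1-C/s,\tag{S7}$$

and the number of levels below $w_1+2$ is bounded.

Let $\varphi$ be a normalized eigenvector of either operator, with energy $E'\le w_1+2$. The eigenvalue equation gives

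$$\Pi_1(H-E')\Pi_1\varphi=-\Pi_1H(1-\Pi_1)\varphi,\qquad\Pi_3(H-E')\Pi_3\varphi=-\Pi_3H(\Pi_1-\Pi_3)\varphi.$$

The operators on the left exceed $cs$ on their subspaces, and only hopping terms appear on the right. Thus

$$\|\Pi_1\varphi\|\le C/s,\qquad\|\Pi_3\varphi\|\le C/s^2.\tag{S8}$$

*Gap without flux*

Let $S$ be the set of depth-zero sites with $w_u\le w_1+\epsilon_0$. We first show that, for a small fixed $\epsilon_0>0$, two distinct sites of $S$ differ by $\pm\mathbf K$ if $d=2$, and by $\pm\mathbf K_1$, $\pm\mathbf K_2$ or $\pm\mathbf K_1\pm\mathbf K_2$ if $d=3$.

By compactness, it is enough to consider two sites that are both nearest to $\mathbf q$. The parallelogram identity shows that their difference is a shortest vector in its class modulo $2\mathcal K$. This settles $d=2$.

For $d=3$, write the difference as $l_1\mathbf K_1+l_2\mathbf K_2$, say with $|l_1|\ge|l_2|$. If $|l_1|\ge2$, reducing $|l_1|$ by two changes the squared length by at most

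$$-4(|l_1|-1)K_1^2+4|l_2|\,|\mathbf K_1\cdot\mathbf K_2|,$$

which is negative by (4). Hence $|l_1|,|l_2|\le1$, and $S$ has at most four sites.

Each of these differences is realized by a path of two or three links whose inner sites have positive depth. The transitions are $zxx$ for $\mathbf K$ and $\mathbf K_2+\mathbf K_1$, $zxy$ for $\mathbf K_2$, $zyy$ for $\mathbf K_2-\mathbf K_1$, and a reversed $y$ followed by $x$ for $\mathbf K_1$.

By (S6), $\psi^0$ has weight at most $C/s$ outside $S$, so $\rho\ge1/8$. We now show that

$$\Delta^0\ge c/s^2,\tag{S9}$$

using the path method of Ref. [19].

We may assume that $\Delta^0\le\epsilon_0/8$. Then (S6) shows that $\psi^0$ and a real first excited state $\psi^1$ each have weight at most $1/4$ outside $S$. Since they are orthogonal, the Gram determinant of their restrictions to $S$ is at least $(3/4)^2-(1/4)^2$. With $F=\psi^1/\psi^0$, this reads

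$$\sum_{\{u,v\}\subset S}(\psi^0_u)^2(\psi^0_v)^2(F_u-F_v)^2\ge\tfrac12.\tag{S10}$$

The eigenvalue equation for $\psi^0$ also gives the identity

$$\Delta^0=\sum_{\langle uv\rangle}t_{uv}\psi^0_u\psi^0_v(F_u-F_v)^2.$$

If $b$ is a neighbor of $u\in S$, the same equation gives $(W_b-E^0)\psi^0_b\ge t_{ub}\psi^0_u$, and hence $\psi^0_b\ge c\,\psi^0_u/s$.

Now take $u,v\in S$ and the path joining them. All components of $\psi^0$ are at most one, so each link of this path has weight at least $c\,(\psi^0_u)^2(\psi^0_v)^2/s^2$ in the identity above. The path has at most three links, so

$$\Delta^0\ge c\,s^{-2}(\psi^0_u)^2(\psi^0_v)^2(F_u-F_v)^2.$$

Summing over the at most six pairs and using (S10) proves (S9).

*Effect of the flux*

The support of $V$ and (S8) give $\eta\le C/s^3$. By (S2) and (S9), $\Delta\ge c/s^2$ for large $s$, whatever the phases.

Expand $\psi$ on the eigenvectors $\varphi_l$ of $H^0$, of energies $E^0_l$:

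$$(E-E^0_l)\langle\varphi_l|\psi\rangle=\langle\varphi_l|V|\psi\rangle.$$

For $l\ge1$, we have $E^0_l-E\ge\Delta^0-\eta\ge c/s^2$.

A bounded number of these levels lie below $w_1+2$. For each of them, (S8) bounds the right-hand side by $C/s^3$, so $|\langle\varphi_l|\psi\rangle|\le C/s$. All other levels have $E^0_l-E\ge2$, and together they contribute a vector of norm at most $\|V\psi\|/2\le C/s$. Therefore $\delta\le C/s$.

*Limit of the Wannier center*

The difference $w_2-w_1$ coincides piecewise with finitely many non-constant affine functions of $\mathbf q$. The set where it is smaller than $2C/s$, with $C$ as in (S7), thus has measure $O(1/s)$.

On this set, $1/\Delta$ and $1/\Delta^0$ are $O(s^2)$. Elsewhere they are $O(s)$ by (S7). Both averages in (S4) are therefore $O(s)$, and $|\mathbf R|\le Cs^{-1}s^{1/2}$. This proves (S5).

**Quantization of the response**

Suppose that the band is isolated. Parallel transport along $p$, starting from $p=p_0$, gives a smooth periodic gauge at all momenta. At each end, its Wannier center differs from that of (S5) by a dual vector. Hence

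$$\int_{-\infty}^{\infty}\langle\Omega_{\xi e}\rangle_{\mathbf q}\,dp=\mathbf e\cdot\mathbf D,\qquad\mathbf K_i\cdot\mathbf D=\Phi_i+2\pi N_i,\tag{S11}$$

with $\mathbf D\perp\hat{\boldsymbol\xi}$ and integers $N_i$. For $d=3$, the curvature component within the Brillouin zone averages to zero, because a global periodic gauge exists.

The integral over a bounded range of $p$ is continuous in the phases, and (S5) bounds the tails uniformly. The $N_i$ are therefore constant along any path of isolated bands. They vanish at zero phases, where $\psi$ is real. In particular, (S3) implies $N_i=0$.

For $|p|\ge p_0$, the level is non-degenerate for all admissible phases. On the compact set $|p|\le p_0$, the gap $\Delta^0$ has a positive minimum, while $\|H-H^0\|\le2d\,t_{\max}\max|\theta|$. This proves the existence of $\theta_0$.

*Four dimensions*

The pair $(\hat{\boldsymbol\xi},\mathbf K/K)$ is positively oriented, and the Brillouin zone has length $K$. Thus $4\pi^2\sigma_{xz}=\mathbf K\cdot\mathbf D$, which is Eq. (2).

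Reversing the phases replaces (S1) by its complex conjugate, which preserves $E$ and reverses $\Omega$. The anomalous velocity [15] gives $\delta\xi(p)=-\mathbf K\cdot\partial_p\mathbf R$ per Bloch period, and the sum rule follows.

*Six dimensions*

The area of the Brillouin zone times $\hat{\boldsymbol\xi}$ equals $\mathbf K_2\times\mathbf K_1$. Therefore

$$8\pi^3(\sigma_{yz},\sigma_{zx},\sigma_{xy})=(\mathbf K_2\times\mathbf K_1)\times\mathbf D=(\mathbf K_2\cdot\mathbf D)\,\mathbf K_1-(\mathbf K_1\cdot\mathbf D)\,\mathbf K_2,$$

which is Eq. (5).

To identify the coefficient, parametrize the two synthetic circles by $n_i\in[0,1)$. The vector potential along circle $i$ is $A_i=\Theta^{(i)}_m-\mathbf K_i\cdot\mathbf r$. The 6D Hall current is dual to $(\mathcal C_3/8\pi^3)\,f\wedge\tfrac12B\wedge B$, where $B$ is the magnetic two-form [4,5].

Up to orientation, the part of $\tfrac12B\wedge B$ that contains both $dn_1$ and $dn_2$ is $dA_1\wedge dA_2\wedge dn_1\wedge dn_2$. Its integral over $n_1$, $n_2$ and $m$ is $(\Phi_2\mathbf K_1-\Phi_1\mathbf K_2)\cdot d\mathbf r$. Comparison with Eq. (5) gives $\mathcal C_3=1$.

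**Integer invariant of a flux cycle**

Take $d=2$ and $-J\le m_0\le J-3$, and add $\beta$ to $\theta_z(m)$ for all $m\ge m_0+3$. This increases $B_{m_0}$ and $\Theta_{J-2}$ by $\beta$. The other fluxes and $\Theta_{-J}$ are unchanged.

The Hamiltonian is $2\pi$-periodic in $\beta$. For $|p|\ge p_0$, the phase $\mathbf K\cdot\mathbf R$ therefore changes over one cycle by $2\pi$ times an integer, which is the Chern number on the $(q,\beta)$ torus. By (S5), this integer is 1 for large positive $p$ and 0 for large negative $p$.

The Chern number can change with $p$ only at a degeneracy. A band touching thus occurs in every cycle, and the two values hold exactly at all finite momenta beyond the outermost touchings.

**Finite momentum window**

Consider a finite $p$, in the edge gauge of either side. Suppose that $\Delta,\Delta^0\ge\Delta_*$ and $\eta\le\eta_*\le\Delta_*/8$ for all $\mathbf q$. Then (S2) gives $\delta^2\le2\eta_*/\Delta_*\le1/4$, and (S4) yields, in the original gauge,

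$$|\mathbf R(p)-\mathbf a_\pm|\le\frac{4}{\Delta_*}\sqrt{\frac{\eta_*}{M}}.$$

This bounds the error made in (S11), modulo dual vectors, by stopping the integral at $p$.

If the flux is confined to central plaquettes, the edge gauge can be chosen to remove all phases between that region and the edge considered. In this gauge, $\eta\le d\,t_{\max}(\max|\theta|)^2P$, where $P$ is the zero-flux population of the levels touched by the remaining phases. The error is then controlled by the population that has not yet crossed the flux region.

**Sharp threshold for $J=3/2$ and $J=2$**

Take $d=2$, $J=2$ and $|B_{-2}|+|B_{-1}|<\pi$. Removing the sites with $m=0$ splits the lattice into four-site chains, whose levels are $-2,-1,1,2$ in this order. Each chain couples to one $m=0$ site through the levels $(-2,1)$, and to the next such site through $(-1,2)$.

Choose a gauge without phases inside the chains. The two links of the first pair then differ in phase by $\pm B_{-2}$, and those of the second pair by $\pm B_{-1}$.

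The ground energy $E$ lies strictly below the spectrum of each chain. Otherwise, the positive ground state of that chain, extended by zero, would be an eigenvector of $H$. This is impossible, because its two couplings to an $m=0$ site cannot cancel.

The resolvent of each chain at $E$ therefore has positive entries. Eliminating the chains leaves a three-term recurrence on the $m=0$ sites. Each hopping coefficient is a sum of four non-zero terms whose phases lie in an arc of length $|B_{-2}|+|B_{-1}|<\pi$, so it does not vanish.

These coefficients are bounded and can be made real by a gauge change. The Wronskian of two square-summable solutions is constant and tends to zero, so the solutions are proportional. The ground level is thus non-degenerate at every momentum. The case $J=3/2$ is identical, with the highest level removed.

The region $\sum_m|B_m|<\pi$ is convex and contains zero flux, so $N=0$ throughout. If only one flux is non-zero, the band touching required in each cycle must occur at $B_m=\pi$ modulo $2\pi$. The threshold is therefore optimal.
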